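# Text fingerprinting without enumerating the maximal locations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a text $s=s_1..s_n$ over an alphabet of $\sigma$ letters. The set of letters occurring in a substring is called a fingerprint, and $\mathcal F$ denotes the set of all fingerprints. An interval that cannot be extended without changing its fingerprint is a maximal location. Known fingerprinting algorithms visit all maximal locations, at least up to equality of substrings. We show that this can be avoided, and improve the exponents of the main problems of the area.

1. The set $\mathcal F$ can be computed in $O((n+|\mathcal F|)^{2\omega/(\omega+1)+\varepsilon})$ time, where $\omega$ is the exponent of matrix multiplication. This is $O((n+|\mathcal F|)^{1.385})$, whereas enumeration has exponent $3/2$.
2. An index reporting the $occ$ maximal locations of a set $f$ in $O(|f|+occ)$ time can be built in $\tilde O(n^{3/2})$ time and space. The previous worst case was quadratic.
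3. The common intervals of two sequences, that is, the pairs of maximal locations with the same fingerprint, can be listed in $\tilde O(n^{3/2}+occ)$ time. Counting them or finding a largest one takes $\tilde O(n^{3/2})$ time. This improves the $O(n^2)$ bound of 2004. For any fixed number $d$ of sequences the exponent is $2-1/d$.

The first two results are Monte Carlo and the third is deterministic.

In the second part we give reductions in the opposite direction. Computing $\mathcal F$ is at least as hard as output-sensitive Boolean matrix multiplication. The exponent $3/2$ for building the index and the exponent $2-1/d$ are optimal for combinatorial algorithms, under the usual hypotheses on Boolean matrix multiplication and cliques.

## 1 Introduction

Let $s=s_1..s_n$ be a text over $\Sigma=\{1,\dots,\sigma\}$, with $\sigma\le n$. We write $C(i,j)$ for the set of letters of $s_i..s_j$ and call it the *fingerprint* of the interval $[i,j]$. By convention, $s_0$ and $s_{n+1}$ are a symbol outside $\Sigma$.

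**Definition 1.** An interval $[i,j]$ is a *maximal location* of a set $f$ if $C(i,j)=f$ and neither $s_{i-1}$ nor $s_{j+1}$ belongs to $f$.

Let $\mathcal F$ be the set of fingerprints and $\mathcal L$ the set of maximal locations. Identifying the maximal locations that spell the same string gives the set $\mathcal L_C$. We have $|\mathcal F|\le|\mathcal L_C|\le|\mathcal L|\le n\sigma$, and we put $N=n+|\mathcal F|$.

**Definition 2.** A *common interval* of $d$ texts is a $d$-tuple of maximal locations, one in each text, having the same fingerprint $f$. Its *size* is $|f|$.

We study four problems:

1. Compute $\mathcal F$, giving one interval for each fingerprint.
2. Index $s$ so as to decide whether a query set $f$ is in $\mathcal F$.
3. Index $s$ so as to report the maximal locations of a query set $f$.
4. Given $d$ texts of total length $n$, list their common intervals, count them, or find a largest one.

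The first three are the problems considered by Belazzougui, Kolpakov and Raffinot [8]. The fourth is the standard model for finding gene clusters in genomes with duplicated genes [13, 22].

Problem 1 was solved in $O(n\sigma\log n\log\sigma)$ time by Amir et al. [6]. Later bounds are $O(n\sigma\log\sigma)$ and $O(n^2)$ [14], then $O((n+|\mathcal L|)\log\sigma)$ [18]. The algorithms of [8] take $O(n+|\mathcal L_C|\log\sigma)$ time, or $O(n+|\mathcal L|)$ Monte Carlo time. All these bounds are at least $|\mathcal L_C|$, which can be $N^{3/2-o(1)}$ (Section 6.2).

For Problems 2 and 3, the indexes of [8] improve on [11] and reach the optimal query times $O(|f|)$ and $O(|f|+occ)$. They represent every fingerprint explicitly, so their size and construction time are at least quadratic in the worst case.

Problem 4 has an optimal solution for two permutations [23]. For two general texts, the $O(n^2\log n)$ algorithm of Didier [13] was improved to $O(n^2)$ by Schmidt and Stoye [22]; see also [14]. Rusu [21] obtained an output-sensitive algorithm by decomposing each text into permutations and comparing these pairwise. It is faster when few permutations are needed, but does not improve the worst case.

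Tables 1–3 compare these results with ours. The notation $\tilde O$ hides polylogarithmic factors, $occ$ is the number of objects reported, and $\varepsilon>0$ is an arbitrary constant. The new bounds hold for every alphabet size.

| Solution | Time | Exponent in $N$ |
|---|---|---|
| [8] | $O(n+\lvert\mathcal L_C\rvert\log\sigma)$ | at least $3/2$ |
| Theorem 1, naive matrix product | $\tilde O(n\sqrt{\lvert\mathcal F\rvert})$ | $3/2$ |
| Theorem 1, $\omega\le 9/4$ | $O(n^{1+\varepsilon}\lvert\mathcal F\rvert^{5/13}+n^{10/13+\varepsilon}\lvert\mathcal F\rvert^{8/13})$ | $18/13<1.385$ |

*Table 1. Computing $\mathcal F$ (Problem 1).*

| Solution | Worst-case space and build time | Query time |
|---|---|---|
| [8] | $\tilde\Theta(n^2)$ | $O(\lvert f\rvert+occ)$ |
| Theorem 2 | $\tilde O(n^{3/2})$ | $O(\lvert f\rvert+occ)$ |

*Table 2. Indexing (Problems 2 and 3).*

| Solution | Largest common interval | Listing |
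|---|---|---|
| [14, 22] | $O(n^2)$ | $O(n^2+occ)$ |
| Theorem 3, $d=2$ | $\tilde O(n^{3/2})$ | $\tilde O(n^{3/2}+occ)$ |
| Theorem 3, fixed $d$ | $\tilde O(n^{2-1/d})$ | $\tilde O(n^{2-1/d}+occ)$ |

*Table 3. Common intervals (Problem 4).*

We also examine how much further one can go. An $\tilde O(n+|\mathcal F|)$ algorithm for Problem 1 would multiply Boolean matrices in time nearly linear in the input and output (Theorem 4). A polynomial improvement of any of our three combinatorial exponents would give a polynomial improvement over exhaustive search for Boolean matrix multiplication or clique detection (Theorems 4–6). As usual, *combinatorial* refers informally to algorithms that avoid fast algebraic matrix multiplication. For such algorithms no improvement of this kind is known [2, 12].

We do not determine the exponents for unrestricted algorithms. In particular, a gap remains between Theorem 1 and the exponent $1.346$ obtained for sparse Boolean products in [1]. Both exponents become $4/3$ if $\omega=2$.

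All three algorithms rest on one fact: the fingerprints of the intervals through a fixed position form a two-dimensional grid that is closed under union. Section 2 presents these grids and the standard tools. Section 3 shows that every fingerprint is either close to the border of a grid or the union of two members of a small hitting set. Section 4 searches a grid in polylogarithmic time. Section 5 intersects grids in time nearly linear in their side length. Section 6 contains the reductions.

We use the word RAM with $\Omega(\log n)$-bit words. A *Monte Carlo* algorithm is correct and meets its time bound with probability at least $1-n^{-c}$, for any chosen constant $c$. For an index, this guarantee applies to each query chosen independently of the random bits.

## 2 Tools

### 2.1 Range Searching

We use range trees [9] in the following form. In any fixed dimension, $m$ weighted points can be preprocessed deterministically in $\tilde O(m)$ time. Given an axis-parallel box, one then obtains in polylogarithmic time the number of points in it, their minimum weight, or the exclusive or of their weights.

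### 2.2 Grids

Let $k\le n$ be a power of two and let $p\le n$ be a positive multiple of $k$. Read the text leftwards from $p$, and let $p=u_1>u_2>\cdots$ be the positions at which a symbol is met for the first time. The last of them is $0$. Define $p=v_1<v_2<\cdots$ in the same way by reading rightwards. Put

$$A=\min(2k,|C(1,p)|),\qquad B=\min(2k,|C(p,n)|).$$

For $0\le a\le A$ and $0\le b\le B$, let

$$L_a=\{s_{u_1},\dots,s_{u_a}\},\qquad R_b=\{s_{v_1},\dots,s_{v_b}\},\qquad G(a,b)=L_a\cup R_b .$$

**Definition 3.** We call $G$ the *grid* of *scale* $k$ and *anchor* $p$. Its *cells* are the pairs $(a,b)$ with $1\le a\le A$ and $1\le b\le B$. The *value* of a cell is $G(a,b)$, and its *window* is $W(a,b)=[u_{a+1}+1,\;v_{b+1}-1]$.

The value of a cell is the fingerprint of its window. For instance, take $s=ebacadbf$ and $k=p=4$. The letters are met in the order $c,a,b,e$ on the left and $c,a,d,b,f$ on the right. Cells $(3,3)$ and $(3,4)$ both have value $\{a,b,c,d\}$. Their windows are $[2,6]$ and $[2,7]$, and only the second is a maximal location.

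For a symbol $c$, let $l(c)$ be the least $a$ with $c\in L_a$, and let $r(c)$ be the least $b$ with $c\in R_b$. These are $\infty$ when no such index exists. Thus $c\in G(a,b)$ if and only if $l(c)\le a$ or $r(c)\le b$. For any set $f$, put

$$\alpha(f)=\max\{a\le A: L_a\subseteq f\},\qquad \beta(f)=\max\{b\le B: R_b\subseteq f\}.$$

**Lemma 1.** *Let $G$ be a grid of scale $k$ and anchor $p$.*

1. *$G(a,b)\cup G(a',b')=G(\max(a,a'),\max(b,b'))$.*
2. *A nonempty set $f$ is a value of $G$ if and only if $f=G(\alpha(f),\beta(f))$.*
3. *$W(a,b)$ is a maximal location if and only if $b<r(s_{u_{a+1}})$ and $a<l(s_{v_{b+1}})$.*
4. *A set $f$ with $|f|\le 2k$ is a value of $G$ if and only if it has a maximal location containing $p$. This location is then $W(\alpha(f),\beta(f))$.*

*Proof.* Item 1 holds because the sets $L_a$ are nested, as are the sets $R_b$.

For item 2, we always have $G(\alpha(f),\beta(f))\subseteq f$. If $f=G(a,b)$, then $\alpha(f)\ge a$ and $\beta(f)\ge b$, which gives equality. Conversely, equality with $f\neq\emptyset$ implies $s_p\in f$, so $(\alpha(f),\beta(f))$ is a cell.

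For item 3, the two symbols adjacent to the window are $s_{u_{a+1}}\notin L_a$ and $s_{v_{b+1}}\notin R_b$. The window is therefore maximal exactly when the first is not in $R_b$ and the second is not in $L_a$.

For item 4, a window with fingerprint $f$ extends to a maximal location of $f$. Conversely, let $[i,j]$ be a maximal location of $f$ containing $p$. Then $C(i,p)=L_a$ for some $a\le|f|\le 2k$. Since $s_{i-1}\notin f$, we have $u_{a+1}=i-1$ and $a=\alpha(f)$. The right end is symmetric. ∎

The *scale* of a nonempty set $f$ is the power of two $k$ with $k\le|f|<2k$. A maximal location of $f$ has length at least $k$, so it contains a multiple of $k$. Hence **every fingerprint is a value of a grid of its own scale**.

**Lemma 2.** *The grids of all scales have $O(n\log n)$ rows and columns in total. Their sequences $u$ and $v$, and range trees on their points $(l(c),r(c))$, can be built in $\tilde O(n)$ time.*

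*Proof.* There are at most $n/k$ grids of scale $k$, each with at most $4k$ rows and columns. Scan the text from left to right, keeping the symbols in a doubly linked list ordered by most recent occurrence. At each anchor, copy the first $A+1$ entries. This gives all sequences $u$ of scale $k$ in $O(n)$ time. A scan in the other direction gives the sequences $v$. Each grid has at most $4k$ letters with a finite coordinate, and only these are stored. ∎

The cells of a grid are never stored.

### 2.3 Hash Functions

Give each letter $c$ an independent random string $h(c)$ of $\Theta(\log n)$ bits, and let $h(f)$ be the exclusive or of $h(c)$ over $c\in f$. Independently, choose a random permutation $\pi$ of $\Sigma$, and call $\pi(c)$ the *rank* of $c$. Put $h_\theta(f)=h(\{c\in f:\pi(c)\le\theta\})$, so that $h=h_\sigma$.

**Lemma 3.** *After $\tilde O(n)$ preprocessing, $h_\theta(C(i,j))$ can be evaluated in polylogarithmic time. For any fixed set $f$, the following holds with high probability: for all $\theta$ and all $g,g'\in\mathcal F\cup\{f\}$, we have $h_\theta(g)=h_\theta(g')$ only if $g$ and $g'$ contain the same letters of rank at most $\theta$.*

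*Proof.* Let $prev(x)$ be the position of the previous occurrence of $s_x$, or $0$ if there is none. Store the points $(x,prev(x),\pi(s_x))$ with weights $h(s_x)$. The box $[i,j]\times[0,i-1]\times[1,\theta]$ contains exactly one point for each letter of $C(i,j)$ of rank at most $\theta$.

With $w$-bit strings, two different sets collide with probability $2^{-w}$. A union bound over the $O(n^5)$ triples $(g,g',\theta)$ completes the proof. ∎

In Sections 3 and 4 we assume that this event holds.

### 2.4 Naming Technique

Small fingerprints are handled by the naming technique of [17], as used in [6].

**Lemma 4.** *In texts of total length $n$, at most $n\kappa$ maximal locations have a fingerprint of size less than $\kappa$. They can be listed and grouped by fingerprint in deterministic $\tilde O(n\kappa)$ time.*

*Proof.* For each left end $i$, obtain the first $\kappa$ distinct symbols to its right as in Lemma 2. Each size less than $\kappa$ gives at most one interval that starts at $i$ and cannot be extended to the right. This interval is maximal when $s_{i-1}$ is not among its letters.

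Represent a set by a complete binary tree whose leaves form its characteristic vector. Name each internal node by looking up the pair of names of its children in a common balanced search tree. Two sets are equal exactly when their roots have the same name. Adding a letter changes $O(\log\sigma)$ names, and these changes can be undone before the next left end is treated. Finally, sort the locations by root name. ∎

### 2.5 Boolean Matrix Products

Fix a constant $\tau$ with $\omega<\tau\le3$. Two $m\times m$ Boolean matrices can be multiplied in $\tilde O(m^\tau)$ time, with a *witness* for each nonzero entry, that is, an inner index that produces it [4]. By cutting into square blocks, an $x\times y$ matrix and a $y\times x$ matrix are multiplied with witnesses in $\tilde O(M(x,y))$ time, where

$$M(x,y)=\max\bigl(x^2y^{\tau-2},\;x^{\tau-1}y\bigr).$$

The function $M$ is increasing and homogeneous of degree $\tau$. For $x,y\ge1$ it is at least $\max(x^2,xy)$. The choice $\tau=3$ corresponds to the naive product. The bound $\omega<2.372$ of [3] was recently improved to $\omega\le9/4$ [19, 20].

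## 3 Output-Sensitive Fingerprint Computation

The difficulty in Problem 1 is that a fingerprint may be a value of many grids, in unrelated cells. We therefore replace the rows and columns of all grids by labels taken from one small set.

### 3.1 Heads and Labels

A *line* is a row or a column of a grid. The values along a line form a chain under inclusion. Let $\ell\ge1$ be an integer.

**Definition 4.** The *head* of a line is the set of its $\ell$ smallest distinct values, or of all its values if there are fewer. A line is *long* if it has more than $\ell$ distinct values.

Let $E\subseteq\mathcal F$ be the set of values that occur in some head.

**Lemma 5.** *In $\tilde O(n\ell)$ time one can compute all heads, together with a set $H\subseteq E$ of size $O(|\mathcal F|\log n/\ell)$ that meets the head of every long line. Fewer than $4n/\ell$ grids contain a long line.*

*Proof.* In row $a$, the first change of value after column $b$ occurs at column

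$$\min\{r(c): l(c)>a,\ b<r(c)\le B\}.$$

This is a range query, and columns are symmetric. So each head is listed in $\tilde O(\ell)$ time, with a cell for each of its values. By Lemma 2 the total is $\tilde O(n\ell)$. Equal values are identified by hashing their windows.

We build $H$ greedily. Suppose that $z$ heads of long lines are not yet met. Each consists of $\ell$ distinct members of $\mathcal F$, so some fingerprint belongs to at least $z\ell/|\mathcal F|$ of them. Adding a most frequent fingerprint to $H$ thus multiplies $z$ by at most $1-\ell/|\mathcal F|$. Initially $z=O(n\log n)$, and $\ell<|\mathcal F|$ if any line is long. The process therefore ends after $O(|\mathcal F|\log n/\ell)$ steps. With the frequencies in a priority queue, its time is nearly linear in the total size of the heads.

A grid with a long line has scale $k>\ell/2$. The sum of $n/k$ over these powers of two is less than $4n/\ell$. ∎

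For each long line, choose a member of $H$ in its head and call it the *label* of the line. The labels of a grid are the labels of its long lines.

**Lemma 6.** *We have*

$$\mathcal F=E\;\cup\;\{\,g\cup g' : g\text{ and }g'\text{ are labels of the same grid}\,\}.$$

*Proof.* The labels of a grid are values of that grid. By Lemma 1(1), the union of two of them is again a value, hence a fingerprint.

Conversely, let $f\in\mathcal F\setminus E$, and write $f=G(a,b)$ for some grid $G$. Since $f$ is not in the head of row $a$, this row is long and its label is $G(a,b')$ for some $b'<b$. Likewise column $b$ has a label $G(a',b)$ with $a'<a$. By Lemma 1(1), the union of these two labels is $G(a,b)=f$. ∎

### 3.2 The Algorithm

Let $x=|H|$ and let $y$ be the number of grids having a label. Let $Y$ be the $x\times y$ Boolean matrix in which $Y[g,G]=1$ when $g$ is a label of $G$. The pairs in Lemma 6 are exactly the nonzero entries of $YY^{T}$.

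It remains to balance this product against the enumeration of heads. The balance is the one used for triangles and Boolean products in [5, 7]. Since $|\mathcal F|$ is unknown, we find $\ell$ by doubling.

> **All_fingerprints**$(s)$
>
> 1. Build the grids and the structure of Lemma 3.
> 2. For $\ell=1,2,4,\dots$, compute $E$, $H$ and the labels. Stop as soon as $M(x,y)\le n\ell$.
> 3. Compute $YY^T$ with witnesses.
> 4. For each nonzero entry $(g,g')$ with witness $G$, take the cells $(a,b)$ and $(a',b')$ of $g$ and $g'$ in $G$. Record the window $W(\max(a,a'),\max(b,b'))$.
> 5. Add the windows found for $E$. Sort all windows by hash value and keep one for each value.

**Theorem 1.** *For every constant $\tau$ with $\omega<\tau\le3$, the set $\mathcal F$ can be computed by a Monte Carlo algorithm in time*

$$\tilde O\Bigl(n\,|\mathcal F|^{\frac{\tau-1}{\tau+1}}+n^{\frac{2\tau-2}{\tau+1}}\,|\mathcal F|^{\frac{2}{\tau+1}}\Bigr).$$

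*In particular, it can be computed in $O(N^{2\omega/(\omega+1)+\varepsilon})\le O(N^{18/13+\varepsilon})$ time, and combinatorially in $\tilde O(n\sqrt{|\mathcal F|})$ time.*

*Proof.* Correctness follows from Lemmas 6 and 3.

Let $\ell$ be the value at which step 2 stops. By Lemma 5, steps 1 and 2 take $\tilde O(n\ell)$ time. Steps 3 to 5 take $\tilde O(M(x,y)+x^2+n\ell)$ time, which is also $\tilde O(n\ell)$.

For each value of $\ell$ tried, Lemma 5 and homogeneity give $M(x,y)=\tilde O(M(|\mathcal F|,n)/\ell^{\tau})$. The loop therefore stops with

$$\ell=\tilde O\Bigl(\bigl(M(|\mathcal F|,n)/n\bigr)^{1/(\tau+1)}\Bigr).$$

Substituting the two terms of $M$ into $n\ell$ gives the bound. ∎

The fingerprint trie of [8, 11] is obtained in $\tilde O(|\mathcal F|)$ additional time. For a fingerprint $f=C(i,j)$, find by binary search on hash values the least $j'$ with $C(i,j')=f$. The parent of $f$ is $C(i,j'-1)$, or the root if $j'=i$, and the edge carries the letter $s_{j'}$.

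## 4 A Subquadratic Index

### 4.1 Overview

Small fingerprints have few maximal locations in total, so we store them. A large query set $f$ can occur only in the $O(n/|f|)$ grids of its scale, so we search each of these. The search must avoid reading $f$ again for each grid.

### 4.2 Searching a Grid

We say that $f$ is *prepared* if its letters are sorted by rank and the hash values of all prefixes of this list are known. Then $h_\theta(f)$ and membership in $f$ are obtained by binary search.

**Lemma 7.** *Given a prepared nonempty set $f$ and a grid $G$, one can decide whether $f$ is a value of $G$, and if so compute $\alpha(f)$ and $\beta(f)$, in polylogarithmic Monte Carlo time.*

*Proof.* Start with $(a,b)=(A,B)$ and repeat the following round.

1. If $h(G(a,b))=h(f)$, accept and return $(a,b)$.
2. Otherwise, find the letter $c$ of least rank in the symmetric difference of $G(a,b)$ and $f$. This is a binary search on $\theta$, comparing $h_\theta(G(a,b))$ with $h_\theta(f)$.
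3. If $c\in f$, reject.
4. Otherwise set $a\leftarrow\min(a,l(c)-1)$ and $b\leftarrow\min(b,r(c)-1)$. Reject if $a$ or $b$ is now zero.

By Lemma 3, a round takes polylogarithmic time.

A letter $c\notin f$ satisfies $l(c)>\alpha(f)$ and $r(c)>\beta(f)$. Hence $a\ge\alpha(f)$ and $b\ge\beta(f)$ throughout. If $f$ is a value of $G$, it follows that $f\subseteq G(a,b)$ and $a,b\ge1$ at all times, so the procedure never rejects. If it accepts, then $G(a,b)=f$. This forces $a\le\alpha(f)$ and $b\le\beta(f)$, so the returned cell is the right one.

It remains to count the rounds. Step 4 removes $c$ from $G(a,b)$ permanently, so the letters that reach this step are distinct. Such a letter has the least rank in $G(a,b)\setminus f$. If $c\in L_a$, it is therefore a prefix minimum, for the rank, of the sequence $s_{u_1},\dots,s_{u_A}$ with the letters of $f$ deleted. Otherwise $c\in R_b$, and it is a prefix minimum of the corresponding sequence on the right.

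These two sequences do not depend on $\pi$. In each, the $i$-th letter is a prefix minimum with probability $1/i$, independently for different $i$. By the Chernoff bound there are $O(\log n)$ prefix minima with high probability, and hence $O(\log n)$ rounds. ∎

### 4.3 Answering a Query

Let $1\le\kappa\le n$. The index consists of the grids, the structure of Lemma 3, and the lists of maximal locations given by Lemma 4. The list of a fingerprint $g$ is stored under the key $h(g)$ in a static dictionary with constant access time [16]. All this takes $\tilde O(n\kappa)$ time and space.

If $|f|<\kappa$, we compute $h(f)$ and output the corresponding list, if any. This takes $O(|f|+occ)$ time.

If $|f|\ge\kappa$, we prepare $f$ by a radix sort in $O(|f|+\sqrt n)$ time. Let $k$ be the scale of $f$. We apply Lemma 7 to each of the at most $2n/\kappa$ grids of scale $k$. When the grid of anchor $p$ accepts, we report $W(\alpha(f),\beta(f))$, unless this window contains $p-k$. By Lemma 1(4), every maximal location of $f$ is reported exactly once, at the leftmost anchor it contains. Since $\sqrt n\le\kappa+n/\kappa$, the total time is $O(|f|)+\tilde O(n/\kappa)$.

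For $\kappa=\sqrt n\log^c n$ with a suitable constant $c$, the last term is $O(\kappa)$ and therefore $O(|f|)$. We have shown the following.

**Theorem 2.** *A Monte Carlo index can be built in $\tilde O(n^{3/2})$ time and space that decides whether $f\in\mathcal F$ in $O(|f|)$ time and reports the maximal locations of $f$ in $O(|f|+occ)$ time. More generally, $\tilde O(n\kappa)$ time and space suffice if $\tilde O(n/\kappa)$ is added to the query time.*

## 5 Common Intervals in Subquadratic Time

### 5.1 Intersecting Two Grids

Two grids of scale $k$ can share $\Theta(k^2)$ values. We show that $O(k)$ integers describe all of them. This extends to texts with repeated letters the *generators* that Bergeron et al. [10] introduced for permutations.

**Lemma 8.** *Let $G$ and $G'$ be grids of scale $k$, possibly from different texts. There are thresholds $J(a)$ and $I(b)$, possibly infinite, such that for every cell $(a,b)$ of $G$,*

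$$G(a,b)\text{ is a value of }G'\iff b\ge J(a)\ \text{ and }\ a\ge I(b).$$

*They can be computed in deterministic $\tilde O(k)$ time. After this computation, the functions $\alpha'$ and $\beta'$ of $G'$ can be evaluated on any $G(a,b)$ in polylogarithmic time.*

*Proof.* For a set $f$, put $f^\circ=G'(\alpha'(f),\beta'(f))$. Then $f^\circ\subseteq f$, and $f\subseteq g$ implies $f^\circ\subseteq g^\circ$. By Lemma 1(2), the set $G(a,b)=L_a\cup R_b$ is a value of $G'$ if and only if

$$L_a\subseteq G(a,b)^\circ\qquad\text{and}\qquad R_b\subseteq G(a,b)^\circ .$$

Fix $a$ and increase $b$. In the first inclusion the left side is unchanged and the right side can only grow. This inclusion therefore holds exactly from some column $J(a)$ on. Symmetrically, for fixed $b$, the second inclusion holds exactly from some row $I(b)$ on.

To compute the thresholds, give each of the $O(k)$ letters of the two grids its coordinates $l,r$ in $G$ and $l',r'$ in $G'$. Then

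$$\alpha'(G(a,b))=\min\bigl(\{A'\}\cup\{\,l'(c)-1: l(c)>a,\ r(c)>b\,\}\bigr),$$

where $A'$ is the number of rows of $G'$. This is a range minimum query. The same holds for $\beta'$ and, exchanging the grids, for $\alpha$ and $\beta$ on any set $G'(a',b')$.

The first inclusion is equivalent to $\alpha(G(a,b)^\circ)\ge a$, so it is tested with three range queries. Each $J(a)$ is then found by binary search, and so is each $I(b)$. ∎

### 5.2 Counting and Listing

Fix $d\ge2$. Consider a common interval whose fingerprint has scale $k$. In each of its $d$ locations, take the leftmost multiple of $k$. We *assign* the common interval to the $d$-tuple of grids of scale $k$ with these anchors.

**Lemma 9.** *Let $G_1,\dots,G_d$ be grids of scale $k$, one from each text. In $\tilde O(k)$ time one can count the common intervals assigned to this tuple and find a largest one. They can then be listed in polylogarithmic time each.*

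*Proof.* We use the subscript $e$ for objects of the $e$-th text and grid. When $p_e>k$, put $a_e=|C_e(p_e-k,p_e)|$. Since $a_e\le k+1\le2k$, it can be read from the sequence $u$ of $G_e$. A maximal location of $f$ through $p_e$ contains $p_e-k$ if and only if $C_e(p_e-k,p_e)\subseteq f$, that is, if and only if $\alpha_e(f)\ge a_e$.

By Lemma 1(4), the common intervals assigned to the tuple are therefore in bijection with the cells $(a,b)$ of $G_1$ for which, writing $f=G_1(a,b)$:

1. $W_1(a,b)$ is a maximal location;
2. $k\le|f|<2k$;
3. $f$ is a value of each of $G_2,\dots,G_d$;
4. $\alpha_e(f)<a_e$ for each $e$ with $p_e>k$.

The $e$-th location of the common interval is $W_e(\alpha_e(f),\beta_e(f))$, which Lemma 8 gives in polylogarithmic time.

By Lemmas 1(3) and 8, conditions 1 and 3 consist of bounds on $b$ that depend only on $a$, and bounds on $a$ that depend only on $b$. For fixed $a$, the quantities $|f|$ and $\alpha_e(f)$ are nondecreasing in $b$ and are given by range queries. So conditions 2 and 4 also bound $b$ in terms of $a$, and binary search finds these bounds.

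In $\tilde O(k)$ time we thus obtain an interval $S_a$ for each row and an interval $T_b$ for each column, such that the four conditions are equivalent to

$$b\in S_a\quad\text{and}\quad a\in T_b .$$

Now sweep over the rows. Keep the set $\{b:a\in T_b\}$ in a balanced search tree with subtree sizes. Each column is inserted and deleted at most once. For each $a$, the tree lets us count the stored columns in $S_a$, find the last one, or list them. The last one has the largest value among the valid cells of row $a$. ∎

**Theorem 3.** *Let $d\ge2$ be fixed. For $d$ texts of total length $n$, a deterministic algorithm counts the common intervals and finds a largest one in $\tilde O(n^{2-1/d})$ time. It lists all of them, without repetition, in $\tilde O(n^{2-1/d}+occ)$ time.*

*Proof.* Let $\kappa$ be the least power of two with $\kappa\ge n^{1-1/d}$.

For each fingerprint of size less than $\kappa$, Lemma 4 gives its list of maximal locations in every text, in $\tilde O(n\kappa)$ total time. The common intervals with this fingerprint form the Cartesian product of the $d$ lists.

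Every other common interval is assigned to exactly one tuple of grids of some scale $k\ge\kappa$. Apply Lemma 9 to all these tuples. Apart from the output, this costs

$$\sum_{k=\kappa,2\kappa,4\kappa,\dots}(n/k)^d\,\tilde O(k)=\tilde O(n^d/\kappa^{d-1}).$$

Both $n\kappa$ and $n^d/\kappa^{d-1}$ are $O(n^{2-1/d})$. ∎

## 6 Lower Bounds

The reductions of this section are unconditional and combinatorial. They all use the same family of texts.

### 6.1 Encoding Vectors as Fingerprints

We encode vectors $\mathbf o=(o_1,\dots,o_K)$ whose entries, called *options*, are $w$-bit numbers. The indices $t\le K$ are called *slots*.

The alphabet $\Gamma$ contains letters $x_{t,i,0}$ and $x_{t,i,1}$ for $t\le K$ and $i\le w$, and letters $y_t,z_t$ for $t\le K+1$. These are $q=2wK+2K+2$ letters. It also contains $q$ padding letters, so $|\Gamma|=2q$.

Let $X_0$ list the padding letters, and let $X_t$ list the $2w$ letters $x_{t,\cdot,\cdot}$, in fixed orders. If $o$ has bits $b_1,\dots,b_w$, put $D_t(o)=x_{t,1,b_1}\cdots x_{t,w,b_w}$. Define

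$$U(\mathbf o)=\Bigl(\prod_{t=1}^{K} y_t\,X_{t-1}\,D_t(o_t)\,z_t\Bigr)\,y_{K+1}\,X_K .$$

In the prefix ending with $z_t$, the words $X_1,\dots,X_{t-1}$ cover the letters used by all earlier options. The fingerprint of this prefix thus depends only on $t$ and $o_t$, and it determines both. We denote it by $Q(t,o_t)$.

Let $U'$ and $Q'$ be the same objects over a disjoint copy $\Gamma'$ of the alphabet. The *block* of a pair of vectors $(\mathbf o,\mathbf o')$ is $U(\mathbf o)$ written backwards, followed by $U'(\mathbf o')$.

Let $Z=\#c_1\#c_2\#\cdots\#c_{4q}\#$, where the $c_i$ are the letters of $\Gamma\cup\Gamma'$ and $\#$ is a new letter. A list of $m\ge1$ blocks defines the *plain text*

$$Z\,B_1\,Z\,B_2\cdots Z\,B_m\,Z,$$

of length $O(mwK)$. The *twisted text* is obtained by exchanging $y_t$ with $z_t$ for all $t$, in both alphabets, and replacing $\#$ with another new letter.

A text *realizes* $(t,o,t',o')$ if one of its blocks has $o_t=o$ and $o'_{t'}=o'$. Put

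$$\Phi(t,o,t',o')=Q(t,o)\cup Q'(t',o').$$

**Lemma 10.**

1. *$\Phi(t,o,t',o')$ is a fingerprint of a plain or twisted text if and only if the text realizes $(t,o,t',o')$. In a plain text, every interval with this fingerprint runs from $z_t$ to $z'_{t'}$ within one block.*
2. *The fingerprints of size greater than $2q$ shared by a plain text and a twisted text are exactly the sets $\Phi(t,o,t',o')$ for the quadruples realized by both.*

*Proof.* An interval with no separator and with letters from both $\Gamma$ and $\Gamma'$ lies in a block. It consists of a reversed nonempty prefix of $U(\mathbf o)$ and a nonempty prefix of $U'(\mathbf o')$.

A prefix with fingerprint $Q(t,o)$ contains $z_t$ but not $y_{t+1}$. It therefore ends at $z_t$, and $o_t=o$. This proves item 1 for plain texts. The exchange of letters leaves every set $\Phi$ unchanged, so the equivalence also holds for twisted texts.

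A set $\Phi$ strictly contains the $2q$ padding letters of the two alphabets. Conversely, a shared fingerprint has no separator, and if its size exceeds $2q$ it meets both alphabets. In a nonempty plain prefix, the number of letters $y$ minus the number of letters $z$ is $0$ if the prefix ends at some $z_t$, and $1$ otherwise. In a twisted prefix this difference is $0$ or $-1$. So for a shared fingerprint it is $0$ in both alphabets, and the fingerprint is a set $\Phi$. Item 1 completes the proof. ∎

We also need to know that the other intervals do not create too many fingerprints.

**Lemma 11.** *A plain text that realizes $P$ quadruples has $O(w^2P)$ fingerprints.*

*Proof.* All intervals containing a whole copy of $Z$ have the same fingerprint. Any other interval lies in a factor $ZB_iZ$. These factors have a common length $O(wK)$, and we describe the interval by its two offsets in the factor.

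On either side of a block, call the occurrence of $D_t(o_t)\,z_t\,y_{t+1}\,X_t$ (reversed on the left side) the *zone* of slot $t$. The zones are disjoint and have length $O(w)$. Letters outside the zones do not depend on the block, and neither does the fingerprint of a complete zone. Hence only the options of the zones containing an end of the interval can matter.

Suppose the two ends lie in different zones of the same side. In the zone nearer to the middle of the block, the interval either avoids $D_t(o_t)$ or contains all of $X_t$. So the option of that zone does not matter. The fingerprint is therefore determined by the offsets and by at most one option on each side.

Let $\Lambda$ be the number of triples (side, slot, option) that occur in the text. Counting the cases with zero, one and two relevant options gives

$$O(w^2K^2)+O(\Lambda\cdot w\cdot wK)+O(w^2P)$$

fingerprints. Each triple is part of at least $K$ realized quadruples, and each quadruple contains two triples. Thus $K\Lambda\le2P$. Also $K^2\le P$, and the bound follows. ∎

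### 6.2 Computing the Fingerprints

We first justify the claim made about $\mathcal L_C$ in the introduction. Take $K$ blocks and $w=\lceil\log K\rceil$. Let all options be $0$, except that the $i$-th block has $o_1=i-1$. Then $N=O(K^2\log^2K)$ by Lemma 11. The $K^3$ intervals from some $z_t$ to some $z'_{t'}$ in the same block are maximal locations and spell distinct strings. Hence $|\mathcal L_C|\ge N^{3/2-o(1)}$.

**Theorem 4.** *Consider two Boolean matrices with $m_{in}$ nonzero entries in total, whose product has $m_{out}$ nonzero entries. In randomized $\tilde O(m_{in})$ time one can build $O(\log m_{in})$ texts, each of length $\tilde O(m_{in})$ and with $\tilde O(m_{out})$ fingerprints. The product can be read from the solutions of Problem 1 on these texts in $\tilde O(m_{out})$ time.*

*Proof.* Number the nonempty rows of the first matrix and the nonempty columns of the second by positive integers at most $m_{in}$. The support of the product is a union of rectangles $S\times T$, one for each inner index, with $\sum(|S|+|T|)=m_{in}$.

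For a nonempty rectangle, let $K$ be the largest power of two not exceeding $\min(|S|,|T|)$. Cover $S$ by $\lceil|S|/K\rceil$ subsets of size exactly $K$, and do the same for $T$. One of these covers has at most two members. The rectangle is thus a union of $O((|S|+|T|)/K)$ squares of side $K$. We build one plain text for each value of $K$ that occurs.

Give every row and every column an independent random slot in $\{1,\dots,K\}$. With high probability, no side of a square has more than $\eta=O(\log m_{in})$ elements in one slot. Split each side into $\eta$ parts with at most one element per slot. Encode a part by the vector that holds, in each slot, the number of its element, or $0$ if there is none. For each square, create a block for every pair of a row part and a column part. With $w=O(\log m_{in})$, the texts have total length $\tilde O(m_{in})$.

The realized quadruples with two nonzero options correspond exactly to the entries covered by the squares of side $K$. There are at most $m_{out}$ of them. Every row or column used by such a square contains at least $K$ nonzero entries of the product. Hence at most $2m_{out}$ quadruples have exactly one zero option, and at most $K^2\le m_{out}$ have two. Lemma 11 now bounds the number of fingerprints by $\tilde O(m_{out})$.

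By Lemma 10(1), an interval with a fingerprint $\Phi(t,o,t',o')$ is recognized from its ends, and $o,o'$ are read from its block. The pairs $(o,o')$ with both options nonzero, over all the texts, are the nonzero entries of the product. ∎

Thus an $\tilde O(N^{\gamma})$ algorithm for Problem 1 multiplies Boolean matrices in $\tilde O((m_{in}+m_{out})^\gamma)$ time. For dense $\nu\times\nu$ matrices this is $\tilde O(\nu^{2\gamma})$, which is truly subcubic as soon as $\gamma<3/2$.

### 6.3 Building an Index

**Theorem 5.** *Let $0<\varepsilon\le1/2$. Suppose an index for Problem 2 can be built in $O(n^{3/2-\varepsilon})$ time and answers queries in $|f|\,n^{o(1)}$ time. Then it can be used to multiply two $\nu\times\nu$ Boolean matrices in $\nu^{3-\varepsilon+o(1)}$ time.*

*Proof.* Take $K=\lceil\nu^{1-\varepsilon}\rceil$ and $w=1$. Split the rows of the first matrix and the columns of the second into groups of $K$, padding with zeros. For each of the $O(\nu^{2\varepsilon})$ pairs of groups, build a plain text with one block per inner index $i$. Its vectors are column $i$ of the first matrix and row $i$ of the second, restricted to the two groups.

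Each text has length $O(\nu^{2-\varepsilon})$, so indexing all of them takes time

$$O\bigl(\nu^{2\varepsilon+(2-\varepsilon)(3/2-\varepsilon)}\bigr)=O\bigl(\nu^{3-3\varepsilon/2+\varepsilon^2}\bigr)\le O(\nu^{3-\varepsilon}).$$

By Lemma 10(1), entry $(t,t')$ of the corresponding part of the product is $1$ exactly when $\Phi(t,1,t',1)$ is a fingerprint. This requires $O(\nu^2)$ queries of size $O(K)$, which take $\nu^{3-\varepsilon+o(1)}$ time. ∎

### 6.4 Common Intervals

By Lemma 10, a large fingerprint shared by $d$ texts amounts to $d$ blocks that agree in one left slot and one right slot. This is a copy of the biclique $K_{2,d}$. We adapt to it the clique embeddings of Fan, Koutris and Zhao [15].

**Theorem 6.** *Let $d\ge2$ be fixed. Given a graph on $\nu$ vertices, one can build in $\tilde O(\nu^d)$ time $d$ texts and an integer $q$ with the following property. The texts have a common interval of size greater than $2q$ if and only if the graph has a clique on $2d-1$ vertices.*

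*Consequently, an $O(n^{2-1/d-\varepsilon})$ algorithm for the largest common interval detects such cliques in $O(\nu^{2d-1-\varepsilon'})$ time, for some $\varepsilon'>0$.*

*Proof.* Identify the vertices with $\mathbb Z_\nu$ and the slots with $\mathbb Z_\nu^{d-1}$, so that $K=\nu^{d-1}$. The options are the elements of $\mathbb Z_\nu$ and two blank values, so $w=O(\log\nu)$. The first text is plain and uses the first blank. The other texts are twisted and use the second.

Text $e$ has one block for each vertex $v$, defined as follows.

- The left slot $(u_1,\dots,u_{d-1})$ holds $0$ if $u_1,\dots,u_{d-1},v$ form a clique on $d$ vertices. Otherwise it holds the blank.
- For the right slot $(\delta_2,\dots,\delta_d)$, put $\delta_1=0$ and $v_i=v-\delta_e+\delta_i$ for $1\le i\le d$, so that $v_e=v$. The slot holds $v_1$ if $v_1,\dots,v_d$ form a clique on $d$ vertices. Otherwise it holds the blank.

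The total length is $\tilde O(\nu^d)$. By Lemma 10, there is a common interval of size greater than $2q$ if and only if some quadruple is realized by all $d$ texts.

Such a quadruple contains no blank. Its right slot and right option determine a clique $v_1,\dots,v_d$, through $v_i=v_1+\delta_i$. In text $e$ it can be realized only by the block of $v_e$. Its left slot $(u_1,\dots,u_{d-1})$ therefore forms a clique with each $v_e$, and together these are $2d-1$ pairwise adjacent vertices.

Conversely, given a clique $u_1,\dots,u_{d-1},v_1,\dots,v_d$, the block of $v_e$ in text $e$ realizes the quadruple

$$\bigl((u_1,\dots,u_{d-1}),\ 0,\ (v_2-v_1,\dots,v_d-v_1),\ v_1\bigr)$$

for every $e$. ∎
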